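# Directional transport of many-particle bodies induced by elasticity and volume exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hard-core elastic dimer with unequal dampings is known to drift in 1D, with an efficiency of at most $2/\pi$. We pass from two particles to any number $N$. For an elastic network we find the velocity and efficiency in closed form for every $N$. The efficiency ceiling is 78% at $N=3$ and tends to 100% with no loss of speed. For a chain with anharmonic springs and slowly varying dampings, temperatures and collision rule, we prove that the velocity is fixed by a first-order boundary value problem, with an error bound independent of the length. A periodic chain therefore keeps its speed however long it is, can be reversed by temperature alone, and can be built to move against any given load.

---

Brownian ratchets convert unbiased nonequilibrium fluctuations into directed motion, and are the usual starting point for describing motor proteins and transport in small devices [1,2]. In most of them a periodic asymmetric potential selects the direction. The internal structure of the moving body can do this too, as in intrinsic ratchets [3] and in dimers whose damping depends on their stretch [4,5].

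Bhattacharyay [6] found a particularly simple example: two particles with unequal constant dampings, joined by a spring and kept in order by hard collisions. He calculated its velocity exactly, together with an efficiency bounded by $2/\pi$, and later treated equal temperatures [7]. Recently Goldfarb and Burov [8] solved a dimer with constant forces and another collision rule, and traced its drift to oblique reflection. These solutions rely on there being only one gap. Many particles with asymmetric collisions have been studied for constant drifts [9,10], where linear balance equations give the velocity. With springs, those equations involve the unknown joint law of the gaps, and we know of no earlier velocity formula beyond the dimer. Here we give two. The first is exact and contains both formulas of [6]. The second, our main result, covers general nearest-neighbour chains.

Consider particles at $x_1\le\dots\le x_N$, with gaps $z_k=x_{k+1}-x_k$, obeying

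$$dx_i=\mu_if_i(x)\,dt+\sqrt{2\mu_iT_i}\,dW_i+\rho_i(dL_{i-1}-dL_i).\tag{1}$$

Here $\mu_i=1/\gamma_i$ is a mobility, $T_i$ a temperature and $f_i$ the elastic force. The $W_i$ are independent Wiener processes. The nondecreasing process $L_k$ grows only when $z_k=0$, and $L_0=L_N=0$.

The constants $\rho_i>0$ say how colliding particles share their displacement. The rule of [6,7] conserves the midpoint, so $\rho_i=1$. The rule of [8] is $\rho_i=\mu_iT_i$. If $\rho_i\propto\mu_i$, the contact forces obey action and reaction, $\sum\gamma_ix_i$ has no drift in the absence of a load, and there is no transport. In the variables $x_i/\sqrt{\rho_i}$ the reflection is normal and the domain is convex, so (1) has a unique pathwise solution for Lipschitz forces [11].

We begin with the exactly solvable body. Take $\rho_i=1$, arbitrary dampings and a common diffusivity $\mu_iT_i=D$. Join each pair $i,j$ by a spring of stiffness $\omega\gamma_i\gamma_j/\Gamma$, where $\Gamma=\sum\gamma_i$. The total stiffness acting on particle $i$ is then below $\omega\gamma_i$ for every $N$, and $\mu_if_i=\omega(\sum_j\gamma_jx_j/\Gamma-x_i)$.

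Pass to the centre $X=\sum x_i/N$ and the internal coordinates $y_i=x_i-X$. Collisions do not move $X$, so

$$dX=b\,dt+\sqrt{2D/N}\,dW,\qquad b=\omega\sum_i\Big(\frac{\gamma_i}{\Gamma}-\frac1N\Big)y_i .\tag{2}$$

The vector $y$ has drift $-\omega y$, isotropic noise and normal reflection in the cone $y_1\le\dots\le y_N$, $\sum y_i=0$. Its stationary density there is proportional to $e^{-\omega|y|^2/2D}$. This is the law of $\sqrt{D/\omega}\,(\xi_{(i)}-\bar\xi)$, where $\xi_{(1)}\le\dots\le\xi_{(N)}$ are $N$ independent standard Gaussians in increasing order and $\bar\xi$ is their mean. For any dampings the velocity is therefore

$$V=\langle b\rangle=\sqrt{\omega D}\,\sum_i\frac{\gamma_i}{\Gamma}\langle\xi_{(i)}\rangle .\tag{3}$$

For a linear profile, $\gamma_i\propto1+\theta(2i-N-1)/(N-1)$ with $0<|\theta|<1$, we get

$$b=\frac{\theta\sqrt{\omega D}}{N(N-1)}\sum_{i<j}|\xi_i-\xi_j| .$$

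This is a multiple of Gini's mean difference, whose variance is classical [12]. One has $\langle|\xi_1-\xi_2|\rangle=2/\sqrt\pi$. The product of two terms of the sum has mean $2$, $2\sqrt3/\pi+1/3$ or $4/\pi$, according as they share two, one or no indices. Each term has $1$, $2(N-2)$ and $(N-2)(N-3)/2$ partners of these three kinds.

We use the efficiency of [6], in which the white noise contributes the coefficient of its delta function: $\eta=V^2/(\langle b^2\rangle+2D/N)$. The result is

$$V=\theta\sqrt{\frac{\omega D}{\pi}},\qquad \frac1\eta=\frac{(N-2)(N-3)+2\sqrt3\,(N-2)+\frac\pi3(N+1)}{N(N-1)}+\frac{2\pi}{N\omega\theta^2}.\tag{4}$$

For $N=2$ only the sum of the two diffusivities enters, so they need not be equal. The substitution

$$\omega=\frac{\alpha(2-\beta)}{1-\beta},\qquad\theta=-\frac{\beta}{2-\beta},\qquad 2D=T\big[1+(1-\beta)^{-2}\big]$$

turns (4) into the velocity and efficiency of [6]. The stiff-spring ceiling rises from $2/\pi$ to $9/(2\pi+3\sqrt3)\approx0.78$ at $N=3$, and exceeds $0.94$ at $N=10$. At any fixed $\omega$ and $\theta$, $\eta\to1$ as $N\to\infty$, while $V$ does not change.

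We now turn to a chain with an arbitrary collision rule. Let

$$f_i=\tau_i-\tau_{i-1},\qquad \tau_k=U_k'(z_k)\quad(1\le k<N),$$

where $U_k\in C^2$. The constants $\tau_0$ and $\tau_N$ are tensions applied at the two ends. Fix $A\ge2$ and assume that:

- $\mu_i$, $\rho_i$, $T_i$ and $U_k''$ lie in $[1/A,A]$, and $|U_k'(0)|\le A$;
- $\mu_i$, $\rho_i$ and $T_i$ change by at most $\epsilon$ between neighbours, and $N\ge1/\epsilon$.

Put $r_i=\mu_i/\rho_i$. A single bond in equilibrium under a tension $s$ has gap density $p_k(z)\propto e^{-[U_k(z)-sz]/T_k}$ on $z\ge0$. Its contact pressure is

$$P_k(s)=T_kp_k(0)=\Big[\int_0^\infty e^{\,sy-[U_k(T_ky)-U_k(0)]/T_k}\,dy\Big]^{-1}.\tag{5}$$

**Theorem.** *The velocity $V=\lim_{t\to\infty}\langle x_i(t)\rangle/t$ exists and depends neither on $i$ nor on the initial configuration. Let $s_0,\dots,s_N$ satisfy $|s_k|\le A$ and $|s_k-s_{k-1}|\le A\epsilon$, and put*

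$$c_i=\mu_i(s_i-s_{i-1})-\rho_i(r_i-r_{i-1})P_{i-1}(s_{i-1}),\qquad 2\le i\le N.\tag{6}$$

*There are $C$ and $\epsilon_0>0$, depending only on $A$, such that for $\epsilon\le\epsilon_0$,*

$$\begin{aligned}V&\le\max_ic_i+C\epsilon^{6/5}&&\text{if }s_0\le\tau_0,\ s_N\ge\tau_N,\\ V&\ge\min_ic_i-C\epsilon^{6/5}&&\text{if }s_0\ge\tau_0,\ s_N\le\tau_N.\end{aligned}\tag{7}$$

The $c_i$ are of order $\epsilon$. Choosing $s$ to match the end tensions and equalize the $c_i$ thus determines $V$ to leading order, uniformly in $N$.

The proof compares the chain with a solvable one driven by the same noise. Such couplings are standard for convex interface models [13,14], comparison principles for colliding particles with constant drifts are in [10], and our exponential weights are in the spirit of Davies' heat-kernel method [15]. Below, $C$ denotes constants depending only on $A$.

*Step 1: a comparison principle.* For $\lambda>0$ and numbers $Y_i$, write

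$$Z_i=e^{\lambda Y_i},\qquad\psi_i=\sqrt{r_iZ_i},\qquad S=\sum_i\frac{Z_i}{\rho_i}=\sum_i\frac{\psi_i^2}{\mu_i}.$$

Let $z,z'$ be two sets of gaps and $e_k=U_k'(z_k)-U_k'(z_k')$. Suppose that $\ell_k=\ln(\psi_{k+1}^2/\psi_k^2)$ equals $\lambda(z_k-z_k')+\zeta_k$, with $|\zeta_k|\le\zeta$. Then

$$-\sum_{k=1}^{N-1}e_k(\psi_{k+1}^2-\psi_k^2)\le-\frac{2}{A\lambda}\sum_k(\psi_{k+1}-\psi_k)^2+\frac{A\zeta^2}{2\lambda}\sum_i\psi_i^2 .\tag{8}$$

To see this, write $e_k=a_k(\ell_k-\zeta_k)/\lambda$ with $a_k\in[1/A,A]$, and $\psi_{k+1}^2-\psi_k^2=\Lambda_k\ell_k$. The $k$th term on the left is at most $a_k\Lambda_k(\zeta_k^2-\ell_k^2)/2\lambda$. The logarithmic mean $\Lambda_k$ satisfies $\Lambda_k\le(\psi_k^2+\psi_{k+1}^2)/2$ and $\Lambda_k\ell_k^2\ge4(\psi_{k+1}-\psi_k)^2$, which gives (8).

Now let $x,x'$ solve (1) with the same noise, but give $x_i$ an extra drift $h_i(t)$. For $Y=x-x'$ the noise cancels, and

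$$\frac{dS}{\lambda}=-\sum_ke_k(\psi_{k+1}^2-\psi_k^2)\,dt+\sum_k(Z_{k+1}-Z_k)(dL_k-dL_k')+\sum_i\frac{Z_ih_i}{\rho_i}\,dt .$$

The middle sum is nonpositive, because $Y_{k+1}\le Y_k$ when $z_k=0$ and $Y_{k+1}\ge Y_k$ when $z_k'=0$. By (8), $\lambda^{-1}\ln S$ grows at a rate of at most $C\epsilon^2/\lambda+\max_i|h_i|$. Letting $\lambda\to\infty$ gives

$$\max_i\,(x_i-x_i')(t)\le\max_i\,(x_i-x_i')(0)+\int_0^t\max_i|h_i|\,dt' .\tag{9}$$

The same holds with $x$ and $x'$ exchanged.

*Step 2: existence of $V$.* By (9), $\langle\max_i[x_i(t)-x_i(0)]\rangle$ is subadditive in $t$. Its ratio to $t$ therefore has a limit, which by (9) does not depend on $x(0)$. It remains to bound the mean gaps.

Put $\Delta_i=A^{-3i}$ for $i<N$, $q_k=\sum_{i\le k}\Delta_i$ and $\Delta_N=-q_{N-1}$. Let $\chi$ be smooth and convex, with $\chi=0$ near $0$ and $\chi'=1$ on $[1,\infty)$. Collisions can only decrease $H=\sum_{k<N}q_k\chi(z_k)$. Since $\tau_k\ge-A$ and $(1-\chi'(z_k))\tau_k\le2A$ for $1\le k<N$, the drift of $H$ is at most

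$$\text{const}-\sum_{k=1}^{N-1}(\mu_k\Delta_k-\mu_{k+1}\Delta_{k+1})\,\tau_k .$$

All the coefficients are positive and $\tau_k\ge z_k/A-A$. Hence $\langle H\rangle$ stays bounded in time, and all particles have the same velocity.

*Step 3: a solvable reference chain.* Set

$$\delta=\epsilon^{1/2},\qquad\lambda=\epsilon^{3/4},\qquad t_*=\epsilon^{-3}.$$

We replace the hard core by a soft one. For $z>\delta$ let

$$w(z)=\Big(\frac{2\delta-z}{z-\delta}\Big)_+^3,\qquad\phi_k(z)=\frac{U_k(z)-s_kz}{T_k}+w(z).$$

Using the noise of (1), define

$$d\tilde x_i=\mu_iT_i\big[\phi_i'(\tilde z_i)-\phi_{i-1}'(\tilde z_{i-1})\big]dt+\sqrt{2\mu_iT_i}\,dW_i,\qquad\phi_0=\phi_N=0.\tag{10}$$

The drift of $\Phi=\sum\phi_k(\tilde z_k)$ is $\sum_i\mu_iT_i[\phi_i''+\phi_{i-1}''-(\phi_i'-\phi_{i-1}')^2]$. This is bounded above, since the squares form a positive definite form in the $\phi_k'$ and $w''=o(w'^2)$ as $z\downarrow\delta$. So the gaps never reach $\delta$.

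Equation (10) is a gradient dynamics for $\Phi$. We run it in its stationary state, in which the gaps are independent with densities proportional to $e^{-\phi_k}$.

Write $\phi_k'=B_k-F_k$, where $B_k=[U_k'(\tilde z_k)-s_k]/T_k$ and $F_k=-w'(\tilde z_k)\ge0$. Both are set to zero for $k=0,N$. The density of $\tilde z_k$ is $p_ke^{-w}$ times a constant $1+O(\delta)$, and $p_k=p_k(0)+O(\delta)$ on $[0,2\delta]$. Using $\int(-w')e^{-w}dz=1$ and $\langle\phi_k'\rangle=0$, we find for $p\ge1$

$$\langle B_k\rangle=\langle F_k\rangle=\frac{P_k(s_k)}{T_k}+O(\delta),\qquad\langle|B_k|^p\rangle\le C_p,\qquad\langle F_k^p\rangle\le C_p\delta^{1-p}.\tag{11}$$

Fix a configuration $\bar x$ whose gaps are $\langle\tilde z_k\rangle$.

*Step 4: reduction to a finite time.* Start (1) from the cone $x_i(0)=\bar x_i+\frac\delta3|i-j|$, and let $R_j=x_j(t_*)-\bar x_j$.

The Gaussian concentration inequality [16] states that if a functional $R$ changes by at most $K\|\dot h\|_{L^2}$ when $W$ is shifted by $h$, then $\langle e^{\sigma(R-\langle R\rangle)}\rangle\le e^{K^2\sigma^2/2}$. By (9) it applies to $R_j$ with $K^2=2A^2t_*$.

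For any other solution with the same noise, put $u=x-\bar x$. Then (9) gives

$$u_j(t_*)\le R_j+\max_i\big[u_i(0)-\tfrac\delta3|i-j|\big].$$

Exponentiate, bound the maximum by a sum, and sum over $j$. For $\sigma\delta\le1$ this shows that each interval of length $t_*$ multiplies $\langle\sum_je^{\sigma u_j}\rangle$ by at most $\frac{9}{\sigma\delta}\max_j\langle e^{\sigma R_j}\rangle$. Iterating with $\sigma=\epsilon^{3/2}$ and using Jensen's inequality,

$$V\le\max_j\frac{\langle R_j\rangle}{t_*}+C\epsilon^{3/2}\ln\frac1\epsilon .\tag{12}$$

*Step 5: a differential inequality.* Fix $j$. Let $x$ start from the cone, and let $\tilde x$ be stationary with $\tilde x_j(0)=\bar x_j$. Define $Z_i$, $\psi_i$ and $S$ from

$$Y_i=x_i-\tilde x_i-\kappa(t)|i-j|,\qquad\kappa(t)=\frac\delta3\Big(2+\frac t{t_*}\Big)\le\delta\quad(t\le t_*).$$

Put $e_k=\tau_k-s_k-T_kB_k$ for $0\le k\le N$, with $T_0=T_1$ and $r_0=r_1$. For $1\le k<N$ this is $U_k'(z_k)-U_k'(\tilde z_k)$. Subtracting (10) from (1),

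$$\begin{aligned}\frac{dY_i}{\rho_i}={}&\Big[r_i(e_i-e_{i-1})+(r_iT_iF_i-r_{i-1}T_{i-1}F_{i-1})+G_i-\frac{\dot\kappa|i-j|}{\rho_i}\Big]dt+dL_{i-1}-dL_i,\\ G_i={}&r_i(s_i-s_{i-1})+r_i(T_i-T_{i-1})B_{i-1}-(r_iT_i-r_{i-1}T_{i-1})F_{i-1}.\end{aligned}$$

By (11), $\langle G_i\rangle=c_i/\rho_i+O(\epsilon\delta)$ for $i\ge2$. This is the origin of (6). To obtain $dS/\lambda$, multiply by $Z_i$ and sum by parts. Three groups of terms need estimates.

- The collisions give $\sum(Z_{k+1}-Z_k)dL_k\le0$, since $z_k=0$ implies $Y_{k+1}-Y_k\le-\tilde z_k+\delta\le0$.
- The soft cores give $\sum r_kT_kF_k(Z_k-Z_{k+1})\le4\lambda\delta\sum T_kF_k\psi_k^2$, since $F_k>0$ implies $Y_{k+1}-Y_k\ge-3\delta$.
- The springs give the left side of (8), with $\zeta\le C\epsilon$. They also give the end terms $e_N\psi_N^2-e_0\psi_1^2$, which are nonpositive when $s_0\le\tau_0$ and $s_N\ge\tau_N$.

Let $\bar c=\max c_i$, and note that $\epsilon^2/\lambda=\lambda\delta=\epsilon^{5/4}$. We obtain

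$$\frac{dS}{\lambda}\le\Big\{-\frac2{A\lambda}\sum_k(\psi_{k+1}-\psi_k)^2+\sum_i\psi_i^2g_i+\sum_i\frac{\psi_i^2}{\mu_i}\big(\bar c+C\epsilon^{5/4}-\dot\kappa|i-j|\big)\Big\}dt,\tag{13}$$

where

$$g_i=\frac{G_i-\langle G_i\rangle}{r_i}+4\lambda\delta T_i\big(F_i-\langle F_i\rangle\big).$$

For $i=1$ the first term of $g_i$ is replaced by the constant $G_1/r_1-\bar c/\mu_1=O(\epsilon)$. The $g_i$ depend only on the reference chain, whose law is known.

*Step 6: averaging.* Let $M=\lceil1/\epsilon\rceil$. Cut the chain into consecutive blocks $I_l$ of between $M$ and $2M$ particles, with $j\in I_0$. Let $\Sigma_l$ be the largest value of $|\sum g_i|$ over subintervals of $I_l$. Summing by parts from the site where $\psi$ is smallest, with norms taken in $I_l$,

$$\sum_{I_l}\psi_i^2g_i\le\Sigma_l\Big(\frac{\|\psi\|^2}M+2\|\psi\|\,\|\nabla\psi\|\Big)\le\frac2{A\lambda}\|\nabla\psi\|^2+\Big(\frac{\Sigma_l}M+\frac{A\lambda}2\Sigma_l^2\Big)\|\psi\|^2 .$$

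The gradient terms are absorbed by the first term of (13). Put $X_l=\epsilon^{-1/4}\Sigma_l$. Sites of $I_l$ satisfy $|i-j|\ge(|l|-1)_+M$, and $\dot\kappa M\ge\epsilon^{5/2}/3$. Hence

$$\frac{d\ln S}{\lambda}\le\Big\{\bar c+C\epsilon^{5/4}\Big(1+\max_l\big[X_l^2-a(|l|-1)_+\big]\Big)\Big\}dt,\qquad a=\frac{\epsilon^{5/4}}{3C}.\tag{14}$$

Apart from the constant in $g_1$, a sum of the $g_i$ splits into two sums of independent centred variables. By (11), their $p$th absolute moments are at most $C_p\epsilon^p\delta^{1-p}$.

For independent centred $\xi_i$ and $p\ge2$, the inequalities of Doob and Rosenthal [17] bound the $p$th moment of the largest absolute partial sum by $C_p[(\sum\langle\xi_i^2\rangle)^{p/2}+\sum\langle|\xi_i|^p\rangle]$. Since $M\delta\ge1$, this gives

$$\langle\Sigma_l^p\rangle\le C_p\epsilon^p(M/\delta)^{p/2},\qquad\text{so}\qquad\langle X_l^p\rangle\le C_p .$$

Use $(X^2-y)_+\le X^{52}/y^{25}$ and choose $y=\epsilon^{-1/20}$. The mean of the maximum in (14) is then at most

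$$y+C\sum_l\big[y+a(|l|-1)_+\big]^{-25}\le y+C\big(y^{-25}+y^{-24}/a\big)\le C\epsilon^{-1/20}.$$

The sum over blocks converges, which is why no dependence on $N$ appears. Therefore

$$\lambda^{-1}\langle\ln S(t_*)\rangle\le\lambda^{-1}\ln\langle S(0)\rangle+t_*\big(\bar c+C\epsilon^{6/5}\big).\tag{15}$$

A density $e^{-\phi}$ with $\phi''\ge A^{-2}$ has variance at most $A^2$ [18]. Applying this to all exponential tilts of $e^{-\phi_k}$ gives $\langle e^{\pm\lambda(\tilde z_k-\langle\tilde z_k\rangle)}\rangle\le e^{A^2\lambda^2/2}$. For small $\epsilon$ it follows that

$$\langle S(0)\rangle\le A\sum_ie^{(A^2\lambda^2/2-\lambda\delta/3)|i-j|}\le\frac C{\lambda\delta}.$$

Finally, $Y_j\le\lambda^{-1}\ln(AS)$. Also $\langle\tilde x_j(t_*)\rangle=\bar x_j$, because the drift in (10) has mean zero. Thus (15) yields $\langle R_j\rangle/t_*\le\bar c+C\epsilon^{6/5}$, and (12) proves the upper bound in (7).

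For the lower bound, use the inverted cone $\bar x_i-\frac\delta3|i-j|$, together with $u=\bar x-x$ and $Y_i=\tilde x_i-x_i-\kappa|i-j|$. The collisions now give $-\sum(Z_{k+1}-Z_k)dL_k\le0$, since $z_k=0$ implies $Y_{k+1}-Y_k\ge\tilde z_k-\delta\ge0$. The soft cores obey the same bound as before, since $F_k>0$ implies $Y_{k+1}-Y_k\le3\delta$. The quantities $e_k$ and $G_i$ change sign. This reverses the end conditions and replaces $\bar c$ by $-\min c_i$, and the remaining estimates are unchanged. ∎

To extract explicit velocities, consider $n$ identical segments of $m$ particles, so that $N=nm$. Let $\mu_i=\mu(i/m)$, and likewise for $\rho$, $T$ and $U$. We take the profiles $\mu,\rho,T$ to be $C^2$, and all four to be periodic if $n>1$. We also assume that the pressure $P(s,u)$ given by (5) is $C^1$, which is automatic for identical springs. Consider the problem

$$\frac{ds}{du}=\frac v{\mu(u)}+P(s,u)\,\frac{d}{du}\ln\frac{\mu(u)}{\rho(u)},\qquad s(0)=s_L,\quad s(1)=s_R.\tag{16}$$

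Equation (5) shows that $\partial_sP\le0$. Also $P=\langle U'\rangle-s$, and $\langle U'\rangle$ increases with $s$, so $\partial_sP\ge-1$. The derivatives of $s(1)$ with respect to $v$ and $s_L$ therefore lie between positive constants. Hence (16) determines a unique Lipschitz function $v(s_L,s_R)$.

With $s_k=s(k/m)$, Eq. (6) gives $c_i=v/m+O(m^{-2})$. The theorem, with $\epsilon$ proportional to $1/m$, has three consequences. The constants in them depend on the profiles and end tensions, but not on $m$ or $n$.

First, a single segment with any profiles and any load has

$$V=\frac{v(\tau_0,\tau_N)}N+O(N^{-6/5}).\tag{17}$$

As a check, $\rho\propto\mu$ gives $v=(\tau_N-\tau_0)/\int_0^1\gamma\,du$. This matches the exact value $V=(\tau_N-\tau_0)/\Gamma$ for that rule.

Second, put $J(s)=v(s,s)$. Repeating the solution of (16) periodically shows that a periodic chain with free ends has

$$V=\frac{J(0)}m+O(m^{-6/5})\qquad\text{for every }n.\tag{18}$$

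Third, a periodic chain under a load $\tau_0\ge\tau_N$ has

$$mV=\min_{\tau_N\le s\le\tau_0}J(s)+O\big(n^{-1}+m^{-1/5}\big).\tag{19}$$

For the upper bound, insert in (7) the periodic solution whose end value minimizes $J$. For the lower bound, let the values of $s$ at the segment ends descend from $\tau_0$ to $\tau_N$ in $n$ equal steps. Each segment then has $v\ge\min J-O(1/n)$. For $\tau_0\le\tau_N$ the same argument gives (19) with a maximum over $[\tau_0,\tau_N]$. Equation (19) has the form of the extremal current principle of driven lattice gases [19], with tension in the role of density.

The function $J$ need not vanish, although the profiles are periodic. Take identical springs and the rule $\rho=1$ of [6]. In each segment, let $\mu$ first fall from $\mu_+$ to $\mu_-$ at temperature $T_h$, and then rise back at $T_c<T_h$. The temperature changes only where $\mu$ is constant. For $v=0$, the tension falls from $s_L$ to some $s_*$ and then rises to $s(1)$, with

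$$\int_{s_*}^{s_L}\frac{ds}{P(s;T_h)}=\ln\frac{\mu_+}{\mu_-}=\int_{s_*}^{s(1)}\frac{ds}{P(s;T_c)}.$$

By (5) and the convexity of $U$, $P$ increases strictly with temperature, so $s(1)<s_L$. Since $s(1)$ increases with $v$, we conclude that $J(s)>0$ for every $s$. The same argument gives $J<0$ when the two temperatures are exchanged, and $J=0$ when they are equal.

This behaviour has no counterpart in the dimer of [6], whose direction is fixed by its dampings. Here the dampings can be held fixed and the motion reversed by the temperatures alone. By (18), for large $m$ the speed stays away from zero as the chain grows without limit. By (19), for any given load, every such chain with large enough $m$ and $n$ advances against it.

These results have the following limits. Equations (3) and (4) are exact but concern a particular network. Equations (17)–(19) cover general uniformly convex springs but are asymptotic in the slowness of the profiles, and we do not claim that the exponent $6/5$ is optimal. As in [6–8], transport needs a collision rule with $\rho$ not proportional to $\mu$, which is an active ingredient of the model. The efficiency $\eta$ measures how steady the motion is and does not count the cost of that rule. Within this setting, Eq. (16) identifies the mechanism: elasticity presses the particles together, and the resulting contact pressure produces thrust wherever $\mu/\rho$ varies along the body.
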